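\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb P}
\def\O{{\mathcal O}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{Points in uniform position and the quadric hull of curves of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quadrics containing a nondegenerate irreducible curve of $\P^n$ that imposes fewer than $3n$ conditions on them meet, outside the curve, inside a union of linear spaces whose total dimension we bound sharply. We apply this to the conjecture of Eisenbud, Green and Harris on points in uniform position imposing $2n+m$ conditions on quadrics. If the predicted curve is required to be irreducible, the conjecture is false for every $m\ge3$. If it may be reducible, we prove its conclusion, even in linearly general position, whenever the quadrics contain a nondegenerate irreducible curve, and we determine how many points can lie outside that curve.
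\end{abstract}

\leftline{2020 Mathematics subject classification: 14N05, 14H50, 94B27}

\section*{Introduction}

Castelnuovo's lemma says that $2n+3$ or more points of $\P^n$ in linearly general position that impose only $2n+1$ conditions on quadrics lie on a rational normal curve. Fano, and later Eisenbud and Harris \cite{EH}, treated the next case, in which one obtains a curve of degree $n+1$. This led to the following conjecture (see \cite{EGH}, and \cite{P} Conjecture 2.10): {\sl if $1\le m\le n-2$, any set of $d\ge2n+2m+1$ points of $\P^n$ in uniform position imposing $2n+m$ conditions on quadrics lies on a curve of degree at most $n+m-1$.} Petrakiev \cite{P} proved the cases $m=3,4$ under the stronger assumption of symmetric position.

The same problem appears in coding theory, as the classification of MDS codes with small Schur square. Couvreur, Tan{\i}sal{\i} and Z\'emor \cite{CTZ} have shown that, for $m=2$, an MDS code with MDS square comes from a curve of genus at most one. Li and Yuan \cite{LY} have classified the case $m=2$ in linearly general position. They find that two of the points can lie outside the main curve, but never when the set is in uniform position. This answers for $m=2$ a bounded degree version of a question of Couvreur, namely whether such codes are contained in algebraic geometry codes. For larger $m$ they give examples in which the quadrics cut out a reducible curve, but all the points still lie on one component.

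Thus, in all the known cases of the conjecture the curve is irreducible, and our first problem is:

\begin{question}\label{q1}
Does a set of points as in the conjecture lie on an irreducible curve of degree at most $n+m-1$? If not, how many of its points can such a curve miss?
\end{question}

One looks for the curve in the intersection of the quadrics through the points, called their quadric hull. In symmetric position, monodromy forces the curve to contain all the points once it contains one of them. Without symmetry one has to understand the rest of the hull:

\begin{question}\label{q2}
What can the quadric hull of a curve of small degree contain, besides the curve?
\end{question}

For linearly normal curves of genus $g$ and degree at least $2g+2$ there is nothing else, by the theorem of Fujita and Saint-Donat (see \cite{G}). We answer Question \ref{q2} for any nondegenerate irreducible curve $Y$ imposing fewer than $3n$ conditions on quadrics. If that number is $n+1+\deg Y+j$, the rest of the hull lies in positive-dimensional linear spaces whose dimensions add up to at most $j$ (Theorem \ref{hull}).

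The answer to the first part of Question \ref{q1} is negative for every $m\ge3$ (Corollary \ref{counter}), so that the theorem of \cite{CTZ} does not extend beyond $m=2$. On the other hand, we prove that the conclusion of the conjecture, with reducible curves allowed, is equivalent to the existence of a nondegenerate irreducible curve in the hull. That curve misses at most $2\lfloor(m-1)/2\rfloor$ points in uniform position, and at most $2(m-1)$ points in linearly general position, and both bounds are attained (Theorem \ref{main}). We do not prove that such a curve always exists when $d\ge2n+2m+1$, so that the reducible form of the conjecture is not settled here.

The paper has three sections. The first one contains the basic inequality and the examples that will turn out to be extremal. In the second one we attach a rank to any quadratic relation among points, and show that relations of small rank are supported on small linear spaces. The last section contains the main results.

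\section{Curves imposing few conditions on quadrics}

\noindent{\bf General notation.} The ground field $k$ is algebraically closed of characteristic zero, and $n\ge2$. We write $V=H^0(\O_{\P^n}(1))$, and represent each point $q\in\P^n$ by a vector of $V^*$, also called $q$. For a closed subset $X\subset\P^n$, let $T_X\subset(S^2V)^*$ be the annihilator of the quadrics containing $X$, and let $h_X=\dim T_X$. The space $T_X$ is spanned by the evaluations $q^2$ at the points $q\in X$. The {\it quadric hull} of $X$ is
$$Q(X)=\{q\in\P^n\ |\ q^2\in T_X\}.$$
Curves are reduced, but they are irreducible only when we say so.

\begin{definition}
A finite set $\Gamma$ spanning $\P^n$ is in {\it linearly general position} if any $n+1$ of its points are independent. It is {\it $2$-uniform} if, moreover, any $h_\Gamma$ of its points impose independent conditions on quadrics. It is in {\it uniform position} if the analogous property holds in every degree.
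\end{definition}

We will use Castelnuovo's classical argument in the following form.

\begin{lemma}\label{castelnuovo}
Let $M\subset\P^{n-1}$ be a set of $e$ points in linearly general position, and let $A$ be a space of linear forms of dimension $a\ge1$ without base points in $M$. Then the products of elements of $A$ and linear forms span on $M$ a space of dimension at least $\min\{e,a+n-1\}$.
\end{lemma}

\begin{proof}
Take $M_1\subset M$ consisting of $a$ points imposing independent conditions on $A$, and let $M_2$ consist of $\min\{e-a,n-1\}$ further points. For each $p\in M_1$ there is a product vanishing at all the points of $M_1\cup M_2$ except $p$. For each $p\in M_2$ there is a product vanishing at all the points of $M_2$ except $p$. These products are independent on $M$.
\end{proof}

From now on, $Y\subset\P^n$ is a nondegenerate irreducible curve of degree $e$. We denote by $C$ its normalization, by $g$ the genus of $C$, and by $L$ the pullback of $\O_{\P^n}(1)$ to $C$. For a finite set $S\subset\P^n\setminus Y$ we put
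$$j(S)=h_{Y\cup S}-(n+1)-e,\qquad j_0=j(\emptyset).$$
Hence $j(S)-j_0$ is the rank of the vectors $q^2$, with $q\in S$, modulo $T_Y$.

\begin{lemma}\label{numbers}
If $h_{Y\cup S}\le3n-1$, then:
\begin{enumerate}
\item[(i)] $e\le2n-2$ and $h^0(L)=e+1-g$.
\item[(ii)] $0\le j_0\le e-n$.
\item[(iii)] $j_0+j(S)\le h_{Y\cup S}-2n-1<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general hyperplane section of $Y$ is in linearly general position (\cite{ACGH} Chapter III, \S1), so that Lemma \ref{castelnuovo} gives $h_Y\ge n+1+\min\{e,2n-1\}$. Therefore $e\le2n-2$ and $j_0\ge0$. Since $h^0(L)>e/2+1$, Clifford's theorem shows that $L$ is nonspecial, which proves (i). Then $h_Y\le h^0(L^2)\le2e+1$, which completes (ii). Finally $j_0+j(S)\le e-n+j(S)=h_{Y\cup S}-2n-1$.
\end{proof}

We give next three examples.

\begin{example}\label{trisecants}
Let $m\le n-1$ and $0\le2j\le m-1$. Take a smooth curve $C$ of genus $g=m-1-2j$, a line bundle $L$ of degree $e=n+g+j$, and a reduced divisor $D=D_1+\dots+D_j$ with $\deg D_i=3$. The degree of $L(-D)$ is $n+g-2j\ge2g+2$. Hence $L(-D)$ is very ample and $H^0(L)\to H^0(L_{|D})$ is surjective.

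Trivialize $L$ on $D$, and let $V\subset H^0(L)$ consist of the sections whose three values on each $D_i$ add up to zero. This space has dimension $n+1$, has no base points and contains $H^0(L(-D))$. It thus maps $C$ birationally onto a nondegenerate curve $Y\subset\P^n$ of degree $e=n+m-1-j$, with
$$h_Y\le h^0(L^2)=2e+1-g=2n+m.$$
Each $D_i$ maps to three different points of a line $\ell_i$, which is therefore contained in $Q(Y)$. By the above surjectivity, $\ell_1,\dots,\ell_j$ span a space of dimension $2j-1$. Curves with a multisecant line in their hull are also used in \cite{LY} Theorem 1.3.
\end{example}

\begin{example}\label{secants}
Let $m\le n-2$ and $0\le j\le m-1$. Let $Y\subset\P^n$ be a smooth linearly normal curve of genus $g=m-1-j$ and degree $n+g$, and let $S$ consist of two general points on each of $j$ general secant lines. Each of these lines imposes at most one condition on the quadrics through $Y$, so that $h_{Y\cup S}\le2n+1+g+j=2n+m$. Any $n+1$ or fewer points of $S$ are independent, because $S$ specializes to $2j$ general points of $Y$. For $g=0$ and $j=1$ this is one of the cases in \cite{LY} Theorem 1.1.
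\end{example}

\begin{example}\label{limit}
For $n\ge3$, embed a smooth curve $C$ of genus $n-1$ by $K_C(D)$, where $D$ consists of three different points. The image $Y\subset\P^n$ has degree $2n-1$ and $h_Y=3n$, so that $j_0=0$. However, $D$ spans a line contained in $Q(Y)$. This will show that the bound $3n-1$ in Theorem \ref{hull} cannot be improved.
\end{example}

\section{The rank of a quadratic relation}

A point $q$ is in $Q(Y)$ when $q^2$ is a combination of evaluations at points of $Y$. There are many such expressions, and we need a way of recognizing those that come from a small linear space.

Let $S\subset\P^n\setminus Y$ be finite and let $D$ be an effective divisor on $C$. The finite scheme $Z=D\sqcup S$ maps to $\P^n$, and we write $\O_Z(1)$ for the pullback of $\O_{\P^n}(1)$.

\begin{definition}
A {\it relation} on $Y\cup S$ is a linear form $\gamma$ on $H^0(\O_Z(2))$, for some $D$, that vanishes on the image of $S^2V$. Its component at $q\in S$ is $c_qq^2$ for some scalar $c_q$, called the {\it coefficient} of $q$. For $\lambda\in V$ not vanishing at any point of $Z$, consider the symmetric trilinear form on $V$
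$$\Phi_\lambda(a,b,c)=\gamma\Big(\frac{abc}\lambda\Big)$$
and its kernel $N_\lambda=\{a\in V\ |\ \Phi_\lambda(a,V,V)=0\}$. The {\it rank} $\rk\gamma$ is the codimension of $N_\lambda$ in $V$ for general $\lambda$.
\end{definition}

The coefficients of a relation satisfy $\sum c_qq^2\in T_Y$. Since $\lambda\in N_\lambda$, the rank is at most $n$. Enlarging $D$ or $S$ does not change $\Phi_\lambda$ for general $\lambda$. We can thus add relations, and
$$\rk(\gamma+\gamma')\le\rk\gamma+\rk\gamma'.$$
The kernels $N_\lambda$ of codimension $\rk\gamma$ form a vector bundle $N$ over a dense open subset $\Omega\subset V$.

The first property of the rank is that its possible values have a gap.

\begin{lemma}\label{gap}
Assume $h_{Y\cup S}\le3n-1$, and let $\gamma$ be a relation on $Y\cup S$. If $\rk\gamma<n$, then $\rk\gamma\le j(S)$.
\end{lemma}

\begin{proof}
Write $\rho=\rk\gamma$, take a general $\lambda$, and let $M$ be the section of $Y$ by $\lambda=0$. The space $A=N_\lambda/\langle\lambda\rangle$ has dimension $n-\rho>0$, and we claim that it has no base points in $M$. Indeed, the variety of pairs $(\lambda,y)\in\Omega\times Y$ with $\lambda(y)=0$ is irreducible, and the vanishing of $N_\lambda$ at $y$ is a closed condition on it. Hence, if one point of $M$ were a base point, all of them would be. This is impossible, because $M$ spans the hyperplane.

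The quadrics in $\lambda V$ span a space of dimension $n+1$ on $Y$, and vanish on $M$. By Lemma \ref{castelnuovo}, the products $N_\lambda V$ thus span on $Y\cup S$ a space of dimension at least $n+1+\min\{e,2n-1-\rho\}$. On the other hand, the linear forms $F\mapsto\gamma(aF/\lambda)$ on $S^2V$, with $a\in V$, form a $\rho$-dimensional subspace of $T_{Y\cup S}$ that annihilates $N_\lambda V$. Therefore
$$h_{Y\cup S}\ge\rho+n+1+\min\{e,2n-1-\rho\}=\min\{n+1+e+\rho,\,3n\},$$
and the result follows.
\end{proof}

To produce relations of small rank we use Green's $H^0$-lemma (\cite{G} Theorem 4.e.1): {\sl if $P,P'$ are line bundles on $C$ and $U\subset H^0(P)$ is a base point free subspace with $h^1(P'\otimes P^{-1})\le\dim U-2$, then $U\otimes H^0(P')\to H^0(P\otimes P')$ is surjective.}

\begin{lemma}\label{local}
Assume $h_{Y\cup S}\le3n-1$ and $|S|\le2n-1-e$. If $\sum_{q\in S}c_qq^2\in T_Y$, there is a relation on $Y\cup S$ with coefficients $c_q$ and rank at most $j(S)$.
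\end{lemma}

\begin{proof}
The sum $\sum c_qq^2$ is a linear form on the image of $S^2V$ in $H^0(L^2)$. Extend it to a linear form $w$ on $H^0(L^2)$, and set
$$U=\{v\in V\ |\ v_{|S}=0,\ w(v\,H^0(L))=0\}.$$
If $v$ vanishes on $S$, we already have $w(vV)=0$. By Lemma \ref{numbers}(i), $V$ has codimension $e-n-g$ in $H^0(L)$, so that
$$\dim U\ge n+1-|S|-(e-n-g)\ge g+2.$$
Let $D$ be the base divisor of $U$ on $C$. Since $h^1(\O_C(D))\le g$, the $H^0$-lemma for $P=L(-D)$ and $P'=L$ gives $U\,H^0(L)=H^0(L^2(-D))$. Thus $w$ is induced by a linear form $w_D$ on $H^0(L^2_{|D})$, and $\gamma=\sum c_qq^2-w_D$ is a relation. As $U$ vanishes on $D\sqcup S$, it is contained in $N_\lambda$. Hence $\rk\gamma<n$, and Lemma \ref{gap} applies.
\end{proof}

The next result is the key step. It is a splitting statement in the spirit of Kneser's theorem for codes (see \cite{MZ}), but valid for nonreduced $Z$. The first part of its proof adapts the usual argument for the linearity of the fibers of a Gauss map (see \cite{GH}). The last part is close to Lov\'asz's formula for the general hyperplane section of a family of subspaces (see \cite{L}).

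\begin{proposition}\label{split}
Let $\gamma$ be a relation defined on $Z=D\sqcup S$. Then $Z$ is a disjoint union of open and closed subschemes $Z_1,\dots,Z_p$ such that, if $\Lambda_i\subset\P^n$ is the span of the images of the closed points of $Z_i$, the following hold:
\begin{enumerate}
\item[(i)] The component of $\gamma$ on each $Z_i$ is a relation.
\item[(ii)] $\sum\dim\Lambda_i\le\rk\gamma$.
\item[(iii)] If $Z_i$ contains a point of $S$ with nonzero coefficient, then $\dim\Lambda_i\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be a local section of $N$, regarded as a function of $\lambda$ with values in $V$. Differentiating $\gamma(abc/\lambda)=0$ in the direction $u\in V$, we get
$$\Phi_\lambda(\partial_ua,b,c)=\gamma\Big(\frac{a\,u\,b\,c}{\lambda^2}\Big)=\Phi_\lambda(\partial_ba,u,c)$$
for all $b,c\in V$, where the second equality is the first one with $u$ and $b$ exchanged. It follows that $\partial_ua\in N_\lambda$ whenever $u\in N_\lambda$.

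We claim that, for all $r\ge1$, $\lambda\in\Omega$, $a_1,\dots,a_r\in N_\lambda$ and $b,c\in V$,
\begin{equation}\label{powers}
\gamma\Big(\frac{a_1\cdots a_r\,bc}{\lambda^r}\Big)=0.
\end{equation}
For $r=1$ this is the definition of $N_\lambda$. If it holds for $r$, extend the $a_i$ to local sections and differentiate in a direction $u\in N_\lambda$. The terms containing some $\partial_ua_i$ vanish, since $\partial_ua_i\in N_\lambda$. What remains is $r\,\gamma(a_1\cdots a_ru\,bc/\lambda^{r+1})=0$, which proves the claim.

Say that two closed points of $Z$ are equivalent if $a/\lambda$ takes the same value at both for all $(\lambda,a)\in N$. Let $Z_1,\dots,Z_p$ be the open subschemes given by the equivalence classes. Since $N$ is irreducible, for a general $(\lambda,a)\in N$ the function $f=a/\lambda\in H^0(\O_Z)$ takes different values $t_1,\dots,t_p$ on the classes. By the Chinese remainder theorem, the idempotent of each $Z_i$ is a polynomial in $f$. Now (\ref{powers}) says that $\gamma(f^rbc)=0$ for all $r\ge1$, and this also holds for $r=0$. This proves (i).

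To prove (ii), keep the general pair $(\lambda,a)$. Let $W_i\subset V^*$ be the vector space defining $\Lambda_i$, and let $W_i'\subset W_i$ be the kernel of $\lambda$, so that $\dim W'_i=\dim\Lambda_i$. Any element of $N_\lambda$ is proportional to $\lambda$ on $W_i$. Hence the $W_i'$ lie in the annihilator of $N_\lambda$, which has dimension $\rk\gamma$, and it is enough to see that their sum is direct.

Extend $a$ to a local section. Then $a=t_i\lambda$ on $W_i$, where now $t_i$ is a regular function of $\lambda$. Differentiating, we obtain $\partial_ua=t_iu$ on $W'_i$ for any $u\in V$. If $\sum w_i=0$ with $w_i\in W'_i$, then
$$0=(\partial_ua)\Big(\sum w_i\Big)=u\Big(\sum t_iw_i\Big)$$
for all $u$, so that $\sum t_iw_i=0$. Repeating the argument, $\sum t_i^rw_i=0$ for all $r$. Since the $t_i$ are different, all the $w_i$ vanish.

Finally, if $Z_i$ contains $q\in S$ and $\Lambda_i$ is a point, then $Z_i=\{q\}$, because $q\notin Y$. By (i), $c_qq^2$ vanishes on $S^2V$, so that $c_q=0$. This proves (iii).
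\end{proof}

\section{Points lying outside the curve}

We start with the answer to Question \ref{q2}.

\begin{theorem}\label{hull}
Let $Y\subset\P^n$ be a nondegenerate irreducible curve with $h_Y\le3n-1$. Then there are linear spaces $\Lambda_1,\dots,\Lambda_p$ of positive dimension, with $p\ge0$, such that
$$Q(Y)\subset Y\cup\Lambda_1\cup\dots\cup\Lambda_p,\qquad\sum\dim\Lambda_i\le j_0=h_Y-(n+1)-\deg Y.$$
In particular, $Q(Y)\setminus Y$ spans a space of dimension at most $2j_0-1$, and $Y$ is the only nondegenerate irreducible curve in $Q(Y)$.
\end{theorem}

\begin{proof}
Let $S\subset Q(Y)\setminus Y$ be finite, so that $j(S')=j_0$ for every $S'\subset S$. By Lemmas \ref{numbers}(i) and \ref{local}, for each $q\in S$ there is a relation on $Y\cup\{q\}$ with coefficient $1$ and rank at most $j_0$. We add these relations one at a time. A sum of two relations of rank at most $j_0$ has rank at most $2j_0$, which is less than $n$ by Lemma \ref{numbers}(iii). Hence it again has rank at most $j_0$, by Lemma \ref{gap}. We end with a relation of rank at most $j_0$ in which all the coefficients are $1$. By Proposition \ref{split}, $S$ lies in a union of linear spaces as in the statement.

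These unions are parametrized by finitely many products of Grassmannians, and containing a given point is a closed condition. By noetherianity, one of the unions contains the whole of $Q(Y)\setminus Y$. The last assertions follow from $\sum(\dim\Lambda_i+1)\le2j_0<n$.
\end{proof}

\begin{remark}\label{sharp}
For the curve of Example \ref{trisecants}, the theorem gives $j_0\ge j$, that is, $h_Y\ge2n+m$. Hence $h_Y=2n+m$ and $j_0=j$. Both bounds of the theorem are therefore attained for all the values of $h_Y$ and $j_0$ allowed by Lemma \ref{numbers}.
\end{remark}

\begin{corollary}\label{counter}
Let $3\le m\le n-1$, $2\le2j\le m-1$ and $d\ge2n+2m+1$. There is a $2$-uniform set $\Gamma\subset\P^n$ of $d$ points with $h_\Gamma=2n+m$ such that:
\begin{enumerate}
\item[(i)] $Q(\Gamma)$ contains a nondegenerate irreducible curve of degree $n+m-1-j$ missing exactly $2j$ points of $\Gamma$.
\item[(ii)] No irreducible curve of degree less than $d/2$ contains $\Gamma$. In particular, none of degree at most $n+m$ does.
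\item[(iii)] If $d\le3n+m$, for instance if $d=2n+2m+1$, then $\Gamma$ is in uniform position.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y$ be as in Example \ref{trisecants}, and take two points of $\ell_i\setminus Y$ for each $i$. These $2j$ points $q$ are linearly independent, hence so are the vectors $q^2\in T_Y$. Now add $d-2j$ points of $Y$, one at a time. Since $Y$ is irreducible and spans both $V^*$ and $T_Y$, each new point can be chosen outside the finitely many proper subspaces of $V^*$ and of $T_Y$ spanned by previous points. The resulting set $\Gamma$ is $2$-uniform and $T_\Gamma=T_Y$, which has dimension $2n+m$ by Remark \ref{sharp}. This gives (i).

An irreducible curve of degree less than $d/2$ through $\Gamma$ would be nondegenerate and, by B\'ezout's theorem, contained in $Q(\Gamma)=Q(Y)$. By Theorem \ref{hull} it would be $Y$, which does not contain $\Gamma$. This proves (ii).

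For (iii), fix $q\in\Gamma$ and divide the remaining points into a set of at most $2n+m-1$ points and a set of at most $n$ points. The first set lies on a quadric and the second one on a hyperplane, both missing $q$. Hence $\Gamma$ imposes independent conditions in all degrees at least three.
\end{proof}

The smallest counterexample in the range of the conjecture consists of $17$ points of $\P^5$: fifteen general points of a rational sextic with a trisecant line, and two further points of that line.

For a set in linearly general position, the points outside $Y$ need not be in $Q(Y)$. Then $2j(S)$ can exceed $n$, and we cannot add relations freely. The following result overcomes this difficulty.

\begin{proposition}\label{count}
Let $S\subset\P^n\setminus Y$ be a finite set in which any $n+1$ or fewer points are independent. If $h_{Y\cup S}\le3n-2$, then $|S|\le2j(S)$.
\end{proposition}

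\begin{proof}
The hypothesis means that
\begin{equation}\label{room}
j(S)+2\le2n-1-e\le n-1.
\end{equation}
For $S'\subset S$, let $r(S')=j(S')-j_0$ be the rank of the classes of the $q^2$, with $q\in S'$, modulo $T_Y$. Choose $B\subset S$ giving a basis of the span of all these classes. Each $q\in S\setminus B$ lies in a unique minimal dependent subset $K_q\subset B\cup\{q\}$, which we call its circuit. Removing a point that is in no circuit lowers both $|S|$ and $j(S)$ by one, so we can assume that the circuits cover $S$.

Consider the graph whose vertices are the circuits, two of them being joined when they meet. The unions of the circuits in its connected components form a partition $S=S_1\sqcup\dots\sqcup S_l$, and $r(S_i)=|S_i\cap B|$. In particular, $r$ is additive on unions of the $S_i$.

We claim that each component has at most $j_0+1$ circuits. Otherwise, let $S'$ be the union of $j_0+2$ circuits forming a connected subgraph, so that
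$$|S'|=r(S')+j_0+2=j(S')+2.$$
Let $(c_q)$ be a general linear dependence modulo $T_Y$ among the $q^2$ with $q\in S'$. Its restriction to a proper nonempty subset $S''\subset S'$ is not a dependence. Indeed, otherwise the restriction to $S''$ of every dependence would be a dependence. Each of our circuits would then be contained in $S''$ or disjoint from it, contradicting connectedness.

By (\ref{room}) and Lemma \ref{local}, there is a relation with coefficients $c_q$ and rank at most $j(S')$. By what we have just seen and Proposition \ref{split}(i), $S'$ is contained in a single $Z_i$. Since the points of $S'$ are independent, Proposition \ref{split}(ii) gives $|S'|-1\le j(S')$. This contradiction proves the claim.

Therefore $|S_i|\le j(S_i)+1$ for all $i$. Applying Lemma \ref{local} to a general dependence on $S_i$, we obtain a relation $\gamma_i$ on $Y\cup S_i$ with no zero coefficient and rank at most $j(S_i)$. We prove by induction that
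$$\rk(\gamma_1+\dots+\gamma_i)\le j(S_1\cup\dots\cup S_i).$$
If this holds for $i-1$, the left-hand side is at most
$$j(S_1\cup\dots\cup S_{i-1})+j(S_i)\le2j_0+r(S)=j_0+j(S).$$
This is less than $n$ by Lemma \ref{numbers}(iii), and Lemma \ref{gap} completes the induction.

Finally, we apply Proposition \ref{split} to $\gamma_1+\dots+\gamma_l$. It shows that $S$ is covered by linear spaces $\Lambda_i$ of positive dimension with $\sum\dim\Lambda_i\le j(S)<n$. Each of them contains at most $\dim\Lambda_i+1\le2\dim\Lambda_i$ points of $S$, and the result follows.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma\subset\P^n$ be a set of $d\ge2n+2m+1$ points in linearly general position with $h_\Gamma=2n+m$, where $1\le m\le n-2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ lies on a curve of degree at most $n+m-1$.
\item[(ii)] $Q(\Gamma)$ contains a nondegenerate irreducible curve.
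\item[(iii)] For some $j$ with $0\le j\le m-1$, a nondegenerate irreducible curve $Y\subset Q(\Gamma)$ of degree $n+m-1-j$ contains all but at most $2j$ points of $\Gamma$.
\end{enumerate}
If $\Gamma$ is $2$-uniform, then moreover $2j\le m-1$. The bound $2j$ is attained in linearly general position for every $j\le m-1$, and in uniform position for every $j\le(m-1)/2$.
\end{theorem}

\begin{proof}
Assume (i). Since $d>2(n+m-1)$, some component of the curve, say of degree $e'$, contains more than $2e'$ points of $\Gamma$, and thus lies in $Q(\Gamma)$. It is nondegenerate, because otherwise its span would be a proper subspace of dimension at most $e'$, containing at most $e'+1\le2e'$ points of $\Gamma$. This gives (ii).

Assume (ii), call the curve $Y$, and put $S=\Gamma\setminus Y$ and $j=j(S)$. We have $h_{Y\cup S}=h_\Gamma$, so that $e=n+m-1-j$. Here $j\ge0$ by Lemma \ref{numbers}, and $j\le m-1$ because $e\ge n$. Proposition \ref{count} gives $|S|\le2j$, hence (iii). To deduce (i) from (iii), cover the remaining points with at most $j$ lines.

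Let now $\Gamma$ be $2$-uniform, and suppose that $j-j_0=h_\Gamma-h_Y$ is positive. Then $Y$ contains at most $h_Y$ points of $\Gamma$, so that
$$2j\ge|S|\ge d-h_Y\ge m+1+j-j_0.$$
This contradicts the inequality $j+j_0\le m-1$ of Lemma \ref{numbers}(iii). Hence $j=j_0$, and the same inequality gives $2j\le m-1$.

Sharpness is clear for $j=0$. For $j\ge1$ and uniform position it is Corollary \ref{counter}. For linearly general position, take $Y$ and $S$ as in Example \ref{secants}. Proposition \ref{count} forces $h_{Y\cup S}=2n+m$, and it is enough to add $d-2j>2\deg Y$ general points of $Y$ to $S$.
\end{proof}

For very large $d$ the curve is provided by B\'ezout's theorem, as in \cite{EH}. We thus get the full structure with no uniformity assumption:

\begin{corollary}\label{large}
The equivalent conditions of Theorem \ref{main} hold if $d>n2^n$.
\end{corollary}

\begin{proof}
Cutting a closed subset with a quadric does not increase the sum of $2^{\dim X}\deg X$ over its irreducible components $X$. Hence $Q(\Gamma)$ has at most $2^n$ components. One of them contains more than $n$ points of $\Gamma$, so it is nondegenerate and contains a nondegenerate irreducible curve.
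\end{proof}

\begin{remark}\label{codes}
The points of $\Gamma$ are the columns of a generator matrix of a code of length $d$ and dimension $n+1$, whose Schur square has dimension $h_\Gamma$. The set is $2$-uniform exactly when the code and its square are both MDS. If the code is contained in the algebraic geometry code of a divisor $G$ on an irreducible curve, then $\Gamma$ lies on an irreducible curve of degree at most $\deg G$. So, for each $3\le m\le n-1$ and each length $d\ge2n+2m+1$, Corollary \ref{counter} gives an MDS code with MDS square of dimension $2n+m$ that is contained in no such code with $\deg G<d/2$, whatever the genus. For fixed $n,m,d$, the existence of a $2$-uniform set with $h_\Gamma=2n+m$ satisfying Corollary \ref{counter}(ii) is a first order statement. Hence such codes also exist over finite fields of every sufficiently large characteristic.
\end{remark}

\begin{remark}\label{open}
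By Theorem \ref{main}, what is left of the conjecture is to find one nondegenerate irreducible curve in $Q(\Gamma)$. No control is needed on its degree or on the points it contains. Our method does not produce this curve, since Lemma \ref{gap} relies on the general position of its hyperplane section. It would also be interesting to know whether Theorem \ref{hull} holds in every characteristic. Besides that general position, the obstacle is the division by $r$ in the proof of (\ref{powers}).
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[CTZ]{CTZ} A. Couvreur, N. Tan{\i}sal{\i}, G. Z\'emor, {\it Inverse theorems for MDS codes with small Schur squares}, arXiv:2612.22790.

\bibitem[EGH]{EGH} D. Eisenbud, M. Green, J. Harris, {\it Higher Castelnuovo theory}, Ast\'erisque 218 (1993), 187--202.

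\bibitem[EH]{EH} J. Harris, with the collaboration of D. Eisenbud, {\it Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[G]{G} M. Green, {\it Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[GH]{GH} P. Griffiths, J. Harris, {\it Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.

\bibitem[L]{L} L. Lov\'asz, {\it Flats in matroids and geometric graphs}, in Combinatorial surveys, Academic Press, 1977, 45--86.

\bibitem[LY]{LY} Y. Li, P. Yuan, {\it Quadratic hulls of MDS arcs and the Ball--Pepe projection conjecture}, arXiv:2612.14978.

\bibitem[MZ]{MZ} D. Mirandola, G. Z\'emor, {\it Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937.

\bibitem[P]{P} I. Petrakiev, {\it A step in Castelnuovo theory via Gr\"obner bases}, J. Reine Angew. Math. 619 (2008), 49--73; arXiv:math/0604517.

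\end{thebibliography}

\end{document}
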